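\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumptions}{Assumptions}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks}{Remarks}

\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\newcommand{\St}[1]{\mathcal{S}^{ca}_{#1}}
\newcommand{\law}{\stackrel{\mathrm{(law)}}{\longrightarrow}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\title[A short proof of the stable fluctuations of RWRE]
{A short proof of the stable fluctuations of random walks in random
environment on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, stable laws, Kesten's series,
Harris inequality}
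\subjclass[2010]{primary 60K37, 60F05; secondary 60E07}

\begin{document}

\maketitle

{\footnotesize\noindent{\slshape\bfseries Abstract.}
We study transient random walks in an i.i.d.\ environment on $\Z$ whose
fluctuations are stable of index $\kappa\in[1,2)$. The limit theorem is due to
Kesten, Kozlov and Spitzer, and its scale parameter was found by Enriquez,
Sabot, Tournier and Zindy. We obtain both by a direct computation of the
annealed Laplace transform of the hitting times. It rests on one exact
identity, Harris' inequality and dominated convergence. The critical case
$\kappa=1$ follows from the same estimate, with an explicit centering.\par}

\bigskip

\section{Introduction}

Transience and the law of large numbers for one-dimensional random walks in
random environment were settled by Solomon \cite{solomon}. In the same year,
Kesten, Kozlov and Spitzer \cite{kks} showed that the hitting times of a
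transient walk have stable fluctuations. They related these times to a
branching process in random environment and estimated the tail of its progeny
over a regeneration cycle. The scale of the limit was identified much later, by
Enriquez, Sabot and Zindy \cite{limitlaws} for an index $\kappa<1$, and by
Enriquez, Sabot, Tournier and Zindy \cite{stable} for $1\le\kappa<2$. Their
proofs isolate the deep valleys of the potential, decouple them, and estimate
the time needed to leave one, with the help of \cite{renewal}.

Further routes to the stable limit go through point processes. The traps of the
environment are shown to be asymptotically Poissonian in
\cite{dg,quenched,ps}. Basrak and Kevei \cite{bk} return to the branching
process and determine successively its stationary tail, its tail process, the
point process of its large values and the limit of its partial sums.

Our purpose is to prove the theorem of \cite{stable}, constants included,
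without locating the traps. The quenched generating function of a hitting time
is a product whose factors obey a monotone recursion. After multiplying it by
one suitable extra factor, we can compute exactly how its mean changes from one
site to the next. Monotonicity then gives matching upper and lower bounds. No
regeneration, truncation, variance bound or mixing estimate is involved. The
only tail estimate we use is the Kesten--Goldie theorem on the series
$\sum_k\rho_0\cdots\rho_k$, which is already needed to state the result. On the
other hand, the method does not describe where the walk spends its time, as the
works above do.

Let us indicate what is borrowed. Counting left jumps, and the final passage
from hitting times to positions, come from \cite{kks}. The recursion is the
continued fraction familiar from large deviations \cite{gdh,cgz}. Its continuous
analogue, Kotani's formula, was applied by Kawazu and Tanaka \cite{kt} to limit
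theorems in a Brownian potential. The closest work in spirit is that of
Guivarc'h and Le Page \cite{glp} (see also \cite{bdg}) on sums along an affine
recursion, where the transform of a dual series is used to expand the leading
eigenvalue of a transfer operator. Our extra factor plays the role of that
transform, and Harris' inequality takes the place of spectral perturbation
theory. Differences of consecutive transforms also serve to identify stable
limits in \cite{bjmw}.

The results are stated in Section \ref{s:results}. Section \ref{s:recursion}
sets up the recursion and outlines the argument, which is carried out in
Sections \ref{s:prelim} to \ref{s:proof}.

\section{Notations and main results}\label{s:results}

The environment $\omega=(\omega_i)_{i\in\Z}$ is an i.i.d.\ sequence in $(0,1)$,
with law $P$ and expectation $E$. Given $\omega$, the walk $(X_n)_{n\ge0}$
starts at $0$ and jumps from $i$ to $i+1$ with probability $\omega_i$, and to
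$i-1$ otherwise. We write $E_\omega$ for the expectation given $\omega$, and
$\bP$, $\bE$ for the joint (annealed) law and expectation. Put
\[
\rho_i\defeq\frac{1-\omega_i}{\omega_i},\qquad
R\defeq\sum_{k\ge0}\rho_0\cdots\rho_k,\qquad
\tau(x)\defeq\inf\{n\ge0:X_n=x\}.
\]
The hypotheses are those of \cite{stable}, and are in force throughout.

\begin{assumptions}\leavevmode
\begin{itemize}
\item[(a)] For some $\kappa\in(0,2)$, $E[\rho_0^\kappa]=1$ and
$E[\rho_0^\kappa\log^+\rho_0]<\infty$.
\item[(b)] The law of $\log\rho_0$ is non-lattice.
\end{itemize}
\end{assumptions}

By convexity, $\mu\defeq E[\rho_0^\kappa\log\rho_0]\in(0,\infty)$ and
$E[\log\rho_0]<0$. The latter implies that $X_n\to+\infty$ almost surely
\cite{solomon}. The theorem of Kesten \cite{kesten} and Goldie
\cite[Theorem 4.1, with $M=Q=\rho_0$]{goldie} states that, as $x\to\infty$,
\begin{equation}\label{e:kesten}
P(R>x)\sim C_Kx^{-\kappa},\qquad\text{where}\quad
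C_K=\frac{E[(1+R)^\kappa-R^\kappa]}{\kappa\mu}\in(0,\infty).
\end{equation}
For $\kappa\neq1$ we set
\[
\Lambda\defeq-\frac{\pi\kappa^2}{\sin(\pi\kappa)}\,C_K^2\,\mu .
\]

The completely asymmetric stable variable $\St\kappa$ has characteristic
function $\exp((-it)^\kappa)$ if $1<\kappa<2$, and
$\exp(-\frac\pi2|t|-it\log|t|)$ if $\kappa=1$. Its law is continuous and, for
$\lambda>0$ (see \cite[Proposition 1.2.12]{st}),
\begin{equation}\label{e:stable}
\log E[\ee^{-\lambda\St\kappa}]=
\begin{cases}\lambda^\kappa&\text{if }1<\kappa<2,\\
\lambda\log\lambda&\text{if }\kappa=1.\end{cases}
\end{equation}

\begin{theorem}\label{t:main}
The following limits hold under $\bP$ as $n\to\infty$.
\begin{itemize}
\item If $1<\kappa<2$ and $v\defeq\frac{1-E[\rho_0]}{1+E[\rho_0]}$, then
\begin{align}
\frac{\tau(n)-nv^{-1}}{n^{1/\kappa}}&\law2\Lambda^{1/\kappa}\St\kappa,
\label{e:tau}\\
\frac{X_n-nv}{n^{1/\kappa}}&\law-2\Lambda^{1/\kappa}v^{1+1/\kappa}\St\kappa.
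\label{e:x}
\end{align}
\item If $\kappa=1$, there are deterministic sequences $u_n\to1$ and $v_n\to1$
such that
\begin{align}
\frac{\tau(n)-u_n\frac2\mu\,n\log n}{n}&\law\frac2\mu\,\St1,\label{e:tau1}\\
\frac{X_n-v_n\frac\mu2\frac{n}{\log n}}{n/(\log n)^2}&\law-\frac\mu2\,\St1.
\label{e:x1}
\end{align}
Consequently $\frac{\tau(n)}{n\log n}\to\frac2\mu$ and
$\frac{X_n}{n/\log n}\to\frac\mu2$ in probability.
\end{itemize}
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item This is Theorem 1 of \cite{stable}, except that \eqref{e:x1} is printed
there without the minus sign. The sign is needed, as in \eqref{e:x}, because
long delays leave the walk behind its centering. No other choice of $v_n$
removes it, since the law of $-\St1$ is not a translate of that of $\St1$.
\item The centering in \eqref{e:tau1} is given explicitly by \eqref{e:b}.
\item The limit of $\tau(n)$ for $0<\kappa<1$, due to \cite{limitlaws}, is
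recovered in Subsection \ref{ss:noncritical}.
\end{itemize}
\end{remarks}

Suppose that $\omega_0$ has law $\mathrm{Beta}(\alpha,\beta)$. Then
$E[\rho_0^s]=B(\alpha-s,\beta+s)/B(\alpha,\beta)$, so that
$\kappa=\alpha-\beta$ and $\mu=\Psi(\alpha)-\Psi(\beta)$, where
$\Psi=\Gamma'/\Gamma$. By Chamayou and Letac \cite{cl}, $R$ has density
$x^{\beta-1}(1+x)^{-\alpha}/B(\kappa,\beta)$, whence
$C_K=1/(\kappa B(\kappa,\beta))$. This gives the following values, which agree
with \cite[Corollary 1]{quenched} and correct those printed in
\cite[Corollary 1]{stable}.

\begin{corollary}
For a $\mathrm{Beta}(\alpha,\beta)$ environment with $1<\alpha-\beta<2$,
Theorem \ref{t:main} holds with $\kappa=\alpha-\beta$,
\[
v=\frac{\alpha-\beta-1}{\alpha+\beta-1}\qquad\text{and}\qquad
\Lambda=-\frac{\pi}{\sin(\pi\kappa)}\,
\frac{\Psi(\alpha)-\Psi(\beta)}{B(\alpha-\beta,\beta)^2}.
\]
If $\alpha-\beta=1$, it holds with $\kappa=1$ and $\mu=1/\beta$.
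\end{corollary}

\section{Left jumps -- Proof sketch}\label{s:recursion}

\subsection{The recursion}

Let $L_n$ be the number of left jumps made from nonnegative sites before time
$\tau(n)$. The walk makes finitely many jumps from negative sites, so
\begin{equation}\label{e:tauL}
\sup_{n\ge0}|\tau(n)-n-2L_n|<\infty\qquad\bP\text{-a.s.}
\end{equation}
For $\eps\in(0,1)$, let $f_0\defeq1$ and
$f_k\defeq E_\omega[(1-\eps)^{L_k-L_{k-1}}]$ for $k\ge1$. Put
\[
F_k\defeq f_0f_1\cdots f_k,\qquad y_k\defeq1-f_k.
\]
The strong Markov property gives $\bE[(1-\eps)^{L_n}]=E[F_n]$. To go from $k$
to $k+1$, the walk either jumps right, or jumps left, comes back to $k$ and
starts afresh. Hence $f_{k+1}=\omega_k+(1-\omega_k)(1-\eps)f_kf_{k+1}$ for
$k\ge0$, that is,
\begin{equation}\label{e:rec}
f_{k+1}=\frac1{1+\rho_kz_k},\qquad y_{k+1}=\frac{\rho_kz_k}{1+\rho_kz_k},
\end{equation}
where $z_k\defeq y_k+\eps f_k=\eps+(1-\eps)y_k$.

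We compare this with the linear recursion $R_0\defeq0$,
$R_{k+1}\defeq\rho_k(1+R_k)$. Reversing the order of
$\rho_0,\dots,\rho_{k-1}$ shows that $R_k$ is distributed as the sum of the
first $k$ terms of $R$.

\begin{lemma}\label{l:monotone}\leavevmode
\begin{itemize}
\item[(i)] $y_k$ is a nondecreasing function of $(\rho_0,\dots,\rho_{k-1})$.
\item[(ii)] $y_k\le\eps R_k$, and $y_k/\eps\to R_k$ as $\eps\to0$. In
particular, $y_k$ is stochastically smaller than $\eps R$.
\item[(iii)] If $k\ge m$, then $y_k$ is bounded below by a variable which has
the law of $y_m$ and is independent of $F_{k-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:rec}, $y_{k+1}$ increases with $\rho_k$ and with $y_k$, and is at
most $\rho_k(\eps+y_k)$. Since $y_0=0$, (i) and (ii) follow from \eqref{e:rec}
by induction. For (iii), restart the recursion from the value $0$ at index
$k-m$. The value obtained at index $k$ is at most $y_k$, has the law of $y_m$,
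and depends only on $\rho_{k-m},\dots,\rho_{k-1}$.
\end{proof}

\subsection{Proof sketch}

We need $E[F_n]$ for $\eps$ of order $n^{-1/\kappa}$. Define
\[
h(x)\defeq E\Big[\frac1{1+xR}\Big]\quad(x\ge0),\qquad
\Phi_k\defeq E[F_k\,h(y_k)].
\]
The factor $h(y_k)$ is typically close to $1$. Its purpose is that passing from
$\Phi_k$ to $\Phi_{k+1}$ merely shifts the argument of $h$, by
$\eps f_k\approx\eps$. Since $y_k$ is approximately distributed as $\eps R$, we
expect
\[
1-\Phi_{k+1}/\Phi_k\approx E[h(\eps R)-h(\eps R+\eps)].
\]
For $\kappa\ne1$, the function $h$ has a singular term proportional to
$C_Kx^\kappa$ at $0$. The right-hand side thus has a term proportional to
$C_K\eps^\kappa E[(1+R)^\kappa-R^\kappa]$, and \eqref{e:kesten} explains the
square $C_K^2$ in $\Lambda$.

Section \ref{s:prelim} describes the singularity of $h$. Section
\ref{s:laplace} replaces the approximation above by two inequalities, and
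Section \ref{s:proof} reads off the limit laws.

\section{Preliminaries}\label{s:prelim}

\subsection{Two classical facts}

Harris' inequality \cite{harris}, \cite[Theorem 2.1]{epw} says that bounded
nonnegative functions $U_1,\dots,U_j$ of finitely many independent real
variables, all nonincreasing in each variable, satisfy
\[
E[U_1\cdots U_j]\ge E[U_1]\cdots E[U_j].
\]
By Lemma \ref{l:monotone}(i), it applies to the $f_k$, the $F_k$, and all
bounded nonnegative nonincreasing functions of $y_k$.

Next, let $Y_n$, $Y$ be real random variables. If
$E[\ee^{-\lambda Y_n}]\to E[\ee^{-\lambda Y}]<\infty$ for every $\lambda>0$,
then $Y_n\to Y$ in law. Indeed, weight their laws by $\ee^{-x}$ and normalize.
The moment generating functions of the new laws converge on $(-1,1)$, so these
laws converge weakly \cite{curtiss}. It remains to integrate $\ee^xg(x)$
against them, for $g$ continuous with compact support.

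\subsection{The function $h$}

The function $h$ is positive, decreasing, convex and continuous on
$[0,\infty)$, with $h(0)=1$.

\begin{lemma}\label{l:h}
The function $x^{2-\kappa}h''(x)$ is bounded on $(0,\infty)$, and converges as
$x\to0$ to
\[
A\defeq\kappa\,\Gamma(2-\kappa)\Gamma(1+\kappa)\,C_K .
\]
\end{lemma}

\begin{proof}
With $\varphi(t)\defeq2t^2(1+t)^{-3}$, we have
\[
x^{2-\kappa}h''(x)=x^{-\kappa}E[\varphi(xR)]
=\int_0^\infty\varphi'(t)\,x^{-\kappa}P(R>t/x)\d t.
\]
By \eqref{e:kesten}, the integrand is dominated by a constant times
$|\varphi'(t)|t^{-\kappa}$, which is integrable as $0<\kappa<2$. The integral
is therefore bounded, and tends to
\[
C_K\int_0^\infty\varphi'(t)t^{-\kappa}\d t
=2\kappa C_K\int_0^\infty\frac{t^{1-\kappa}}{(1+t)^3}\d t=A.\qedhere
\]
\end{proof}

Fix $\theta$ with $\kappa/2<\theta<\min(1,\kappa)$. Then $E[R^\theta]<\infty$
by \eqref{e:kesten}, and we set $\eta\defeq(1+E[R^\theta])^2\eps^\theta$.
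Since $\min(1,t)\le t^\theta$, we have $1-h(x)\le E[R^\theta]x^\theta$ and
$y_k\le y_k^\theta$. Lemma \ref{l:monotone}(ii) then gives, for all $k$,
\begin{equation}\label{e:eta}
h(\eps)\ge1-\eta,\qquad E[f_k]\ge1-\eta,\qquad E[h(y_k)]\ge1-\eta.
\end{equation}

Finally, for $a\ge0$, let
\[
J(a)\defeq\int_0^a\!\!\int_0^1(s+t)^{\kappa-2}\d t\d s=
\begin{cases}
\dfrac{(1+a)^\kappa-a^\kappa-1}{\kappa(\kappa-1)}&\text{if }\kappa\ne1,\\[2ex]
(1+a)\log(1+a)-a\log a&\text{if }\kappa=1.
\end{cases}
\]
As $\theta>\kappa-1$, we have $J(a)=O(a^\theta)$ at infinity, so
$E[J(R)]<\infty$.

\section{A general estimate for the Laplace transform}\label{s:laplace}

The following estimate holds for all $\kappa\in(0,2)$.

\begin{proposition}\label{p:laplace}
Fix $\lambda>0$ and let $\eps\defeq1-\exp(-\lambda n^{-1/\kappa})$. As
$n\to\infty$,
\[
\log\bE\big[\ee^{-\lambda L_n/n^{1/\kappa}}\big]
=-n(1-h(\eps))+A\,E[J(R)]\,\lambda^\kappa+o(1).
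\]
\end{proposition}

The left-hand side is $\log E[F_n]$. Note that
$n\eps^\kappa\to\lambda^\kappa$, and that $n\eta^2\to0$ because
$2\theta>\kappa$. We take $n$ large enough that $\eta<1$.

\subsection{An exact identity}

\begin{lemma}\label{l:identity}
For all $k\ge0$, we have $\Phi_{k+1}=E[F_k\,h(y_k+\eps f_k)]$.
\end{lemma}

\begin{proof}
Let $R'$ be a copy of $R$ independent of $\omega$. By \eqref{e:rec},
\[
\Phi_{k+1}=E\Big[\frac{F_kf_{k+1}}{1+y_{k+1}R'}\Big]
=E\Big[\frac{F_k}{1+z_k\,\rho_k(1+R')}\Big].
\]
The variable $\rho_k(1+R')$ has the law of $R$ and is independent of
$(F_k,z_k)$.
\end{proof}

\subsection{Lower and upper bounds}

Let $D(y)\defeq h(y)-h(y+\eps)$ for $y\ge0$. By convexity $D$ is
nonincreasing, and $0\le D\le D(0)=1-h(\eps)\le\eta$.

\begin{lemma}\label{l:bounds}
For all $k\ge m\ge0$,
\begin{gather}
(1-\eta)^{m+1}E[F_{k-m}]\le\Phi_k\le E[F_k],\label{e:compare}\\
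(1-\eta)\,E[D(\eps R)]\le1-\frac{\Phi_{k+1}}{\Phi_k}
\le\frac{E[D(y_m)]}{(1-\eta)^{m+1}}.\label{e:ratio}
\end{gather}
\end{lemma}

\begin{proof}
Apply Harris' inequality and \eqref{e:eta} to
$\Phi_k=E[F_{k-m}f_{k-m+1}\cdots f_k\,h(y_k)]$. Together with $h\le1$, this
gives \eqref{e:compare}.

Since $h$ is convex and decreasing and $0\le f_k\le1$, Lemma \ref{l:identity}
yields
\[
E[F_kf_kD(y_k)]\le\Phi_k-\Phi_{k+1}\le E[F_kD(y_k)].
\]
By Harris' inequality and Lemma \ref{l:monotone}(ii), the left-hand side is at
least
\[
E[F_k]\,E[f_k]\,E[D(y_k)]\ge\Phi_k\,(1-\eta)\,E[D(\eps R)].
\]
By $F_k\le F_{k-m}$, Lemma \ref{l:monotone}(iii) and \eqref{e:compare}, the
right-hand side is at most
\[
E[F_{k-m}]\,E[D(y_m)]\le\Phi_k\,(1-\eta)^{-m-1}E[D(y_m)].\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:laplace}}

Fix $m$. Since $D\le\eta$, \eqref{e:ratio} gives, uniformly in $k\ge m$,
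\[
-E[D(y_m)]+O(\eta^2)\le\log\frac{\Phi_{k+1}}{\Phi_k}
\le-E[D(\eps R)]+O(\eta^2).
\]
By \eqref{e:compare}, $\log\Phi_m=O(\eta)$ and
$\log\Phi_n=\log E[F_n]+O(\eta)$. Summing over $m\le k<n$ and using
$n\eta^2\to0$, we get
\begin{equation}\label{e:sandwich}
-nE[D(y_m)]+o(1)\le\log E[F_n]\le-nE[D(\eps R)]+o(1).
\end{equation}
Now, for $a\ge0$,
\[
n\big(D(0)-D(\eps a)\big)
=n\eps^\kappa\int_0^a\!\!\int_0^1\eps^{2-\kappa}h''(\eps(s+t))\d t\d s.
\]
By Lemma \ref{l:h}, the integrand tends to $A(s+t)^{\kappa-2}$ and is bounded
by a constant times $(s+t)^{\kappa-2}$. We take $a=R$, and then $a=y_m/\eps$,
which is at most $R_m$ and tends to $R_m$. As
$E[J(R_m)]\le E[J(R)]<\infty$, dominated convergence turns \eqref{e:sandwich}
into
\[
A\,E[J(R_m)]\lambda^\kappa+o(1)\le\log E[F_n]+nD(0)
\le A\,E[J(R)]\lambda^\kappa+o(1).
\]
The middle term does not depend on $m$, and $E[J(R_m)]\uparrow E[J(R)]$ as
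$m\to\infty$ by monotone convergence. Since $D(0)=1-h(\eps)$, the proposition
follows.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We keep $\lambda$ and $\eps$ as in Proposition \ref{p:laplace}.

\subsection{Hitting times for $1<\kappa<2$}\label{ss:noncritical}

Here $h'(0+)=-E[R]$ is finite. Integrating the estimate of Lemma \ref{l:h}
twice, we find
\[
h(\eps)=1-\eps E[R]+(A'+o(1))\eps^\kappa,\qquad
A'\defeq\frac{A}{\kappa(\kappa-1)}=-\frac{\pi\kappa}{\sin(\pi\kappa)}\,C_K,
\]
the last equality being the reflection formula for $\Gamma$. By
\eqref{e:kesten},
\[
A'+A\,E[J(R)]=A'E[(1+R)^\kappa-R^\kappa]=A'\kappa\mu C_K=\Lambda.
\]
Moreover $n\eps=\lambda n^{1-1/\kappa}+o(1)$, because $\kappa<2$. Proposition
\ref{p:laplace} thus reads
\[
\log\bE\Big[\exp\Big(-\lambda\,\frac{L_n-nE[R]}{n^{1/\kappa}}\Big)\Big]
\longrightarrow\Lambda\lambda^\kappa.
\]
By \eqref{e:stable}, $(L_n-nE[R])/n^{1/\kappa}$ converges in law to
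$\Lambda^{1/\kappa}\St\kappa$. Since $E[R]=E[\rho_0]/(1-E[\rho_0])$, we have
$1+2E[R]=v^{-1}$, and \eqref{e:tauL} gives \eqref{e:tau}.

\begin{remark*}
For $0<\kappa<1$, Lemma \ref{l:h} gives $h(\eps)=1+(A'+o(1))\eps^\kappa$, and
$\Lambda<0$. The same computation shows that $\tau(n)/n^{1/\kappa}$ converges
to the positive stable law with Laplace transform
$\exp(\Lambda(2\lambda)^\kappa)$.
\end{remark*}

\subsection{Hitting times for $\kappa=1$}

Now $A=C_K=1/\mu$ by \eqref{e:kesten}. The function
\[
\ell(x)\defeq x\big(1-h(1/x)\big)=E\Big[\frac{xR}{x+R}\Big]
=-\int_0^1h'(t/x)\d t
\]
is continuous and increasing. By Lemma \ref{l:h}, as $x,x'\to\infty$,
\begin{equation}\label{e:ell}
\ell(x')-\ell(x)=\int_0^1\!\!\int_{t/x'}^{t/x}h''(s)\d s\d t
=\Big(\frac1\mu+o(1)\Big)\log\frac{x'}{x}.
\end{equation}
In particular $\ell(x)\sim\mu^{-1}\log x$. As $n\eps=\lambda+O(1/n)$, it follows
that
\[
n(1-h(\eps))=n\eps\,\ell(1/\eps)
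=\lambda\ell(n)-\frac\lambda\mu\log\lambda+o(1).
\]
With $c\defeq(E[J(R)]+\log\mu)/\mu$, Proposition \ref{p:laplace} therefore
reads
\[
\log\bE\Big[\exp\Big(-\lambda\Big(\frac{L_n}n-\ell(n)+c\Big)\Big)\Big]
\longrightarrow\frac\lambda\mu\log\frac\lambda\mu.
\]
By \eqref{e:stable} and \eqref{e:tauL},
\begin{equation}\label{e:b}
\frac{\tau(n)-nb(n)}n\law\frac2\mu\,\St1,\qquad\text{where}\quad
b(x)\defeq1+2\ell(x)-2c.
\end{equation}
This is \eqref{e:tau1}, with $u_n\defeq\mu b(n)/(2\log n)\to1$.

\subsection{Conclusion of the proof}

For integers $x,j\ge1$, the strong Markov property at $\tau(x+j)$ and the
translation invariance of $P$ give
\begin{equation}\label{e:inversion}
\bP(\tau(x+j)\le n)-\bP\big(\inf_kX_k<-j\big)\le\bP(X_n\ge x)
\le\bP(\tau(x)\le n).
\end{equation}
By transience, the subtracted term tends to $0$ as $j\to\infty$. Fix a real
number $z$.

If $1<\kappa<2$, any integers $x_n=nv+zn^{1/\kappa}+O(1)$ satisfy
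$(n-x_nv^{-1})/x_n^{1/\kappa}\to-zv^{-1-1/\kappa}$. Hence, by \eqref{e:tau},
\[
\bP(\tau(x_n)\le n)\longrightarrow
P\big(-2\Lambda^{1/\kappa}v^{1+1/\kappa}\St\kappa\ge z\big).
\]
This also applies to $x_n+j$. Letting $n\to\infty$ and then $j\to\infty$ in
\eqref{e:inversion} proves \eqref{e:x}.

If $\kappa=1$, the function $b$ is continuous and increasing, with
$b(x)\sim\frac2\mu\log x$. Define $\delta_n>0$ by $\delta_nb(\delta_n)=n$. Then
$\delta_n=v_n\frac\mu2\frac n{\log n}$ with $v_n\to1$. For integers
$x_n=\delta_n+zn/(\log n)^2+O(1)$, we have $x_n\sim\delta_n$, so
$b(\delta_n)-b(x_n)\to0$ by \eqref{e:ell}. Thus
\[
\frac{n-x_nb(x_n)}{x_n}
=\frac{\delta_n-x_n}{x_n}\,b(\delta_n)+b(\delta_n)-b(x_n)
\longrightarrow-\frac{4z}{\mu^2},
\]
and \eqref{e:b} gives $\bP(\tau(x_n)\le n)\to P(-\frac\mu2\St1\ge z)$. As
before, \eqref{e:inversion} yields \eqref{e:x1}. The two limits in probability
follow on dividing \eqref{e:tau1} and \eqref{e:x1} by $\log n$.\qed

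\end{document}
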